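\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{\sc Definition}
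\newtheorem{Example}[Theorem]{\sc Example}
\newtheorem{Remark}[Theorem]{\sc Remark}

\begin{document}

\title{All contractive factors of hypercontractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A13, 47A20, 47A45, 47A56, 46E22, 47B32}
\keywords{Hypercontraction, weighted Bergman space, commuting contractions, dilation, commutant lifting}

\begin{abstract}
We characterize all pairs of commuting contractions whose product is an $m$-hypercontraction, for every real $m\ge1$. This answers a question of Bhattacharjee and Das, who described the pairs satisfying an additional positivity condition. The models are the Berger--Coburn--Lebow pairs conjugated by one explicit function that depends only on $m$. We also determine how large the multipliers in an arbitrary weighted Bergman model must be, for any number of factors. They can always be chosen bounded if and only if $m\le2$, and for $m>2$ the optimal growth is $(1-|z|)^{-(m-2)/2}$.
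\end{abstract}

\maketitle

\section{Introduction}

Berger, Coburn and Lebow \cite{BCL} showed that a factorization of a pure isometry into two commuting isometries is determined by a unitary $U$ and an orthogonal projection $P$ on a Hilbert space $\cle$. The factors are the multiplications, on the $\cle$-valued Hardy space over the unit disc $\D$, by the \emph{canonical pair}
\begin{equation}\label{canonical}
\varphi(z)=(P+zP^\perp)U^*,\qquad \psi(z)=U(P^\perp+zP)\qquad(z\in\D),
\end{equation}
which satisfies $\varphi\psi=\psi\varphi=zI$. Das, Sarkar and Sarkar \cite{DSS} proved that compressions of these pairs give all commuting contractive factors of pure contractions, and Sau \cite{Hari} removed the purity assumption. Bhattacharjee and Das \cite{BD} carried the theory over to $m$-hypercontractions, for factors that satisfy an additional positivity condition. They showed that this condition can fail, and asked for a characterization of all the factors. We give such a characterization here, and we find the exact rate of growth that the multipliers in a model must be allowed to have. Some notation is needed to state the results.

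For real $s$, define $w_{s,k}$ by $(1-x)^{-s}=\sum_{k\ge0}w_{s,k}x^k$. If $s>0$, then $w_{s,k}\asymp(k+1)^{s-1}$, and the series $\sum_k w_{-s,k}$ converges absolutely to $0$. For real $n\ge1$, the weighted Bergman space $A^2_n(\cle)$ consists of the analytic functions $f:\D\to\cle$ with
\[
\|f\|_n^2=\sum_{k\ge0}w_{n,k}^{-1}\|\hat f(k)\|^2<\infty .
\]
Its kernel is $K_n(z,w)=(1-z\bar w)^{-n}I_\cle$, and $A^2_1(\cle)$ is the Hardy space $H^2(\cle)$. For $n\le m$ the inclusion $A^2_n(\cle)\subseteq A^2_m(\cle)$ is contractive.

Throughout, $m\ge1$ is a real number. A contraction $T$ on $\clh$ is an \emph{$m$-hypercontraction} if
\[
K_m^{-1}(T,T^*):=\sum_{k\ge0}w_{-m,k}T^kT^{*k}\ge0,
\]
and it is \emph{pure} if $T^{*k}\to0$ strongly. We write $D_{m,T}=K_m^{-1}(T,T^*)^{1/2}$ and $\cld_{m,T}=\overline{\ran}\,D_{m,T}$. By Agler's theorem \cite{JA}, these operators are the compressions to co-invariant subspaces of $M_z\oplus W$ on $A^2_m(\cle)\oplus\clr$, with $W$ unitary (see \cite{O,ABY} for non-integer $m$).

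\begin{Definition}
For $d\ge2$, let $\clg^d_m(\clh)$ be the set of all $d$-tuples $(T_1,\dots,T_d)$ of commuting contractions on $\clh$ whose product $T=T_1\cdots T_d$ is an $m$-hypercontraction. We put $\clg_m(\clh)=\clg^2_m(\clh)$.
\end{Definition}

The class $\clf_m(\clh)$ studied in \cite{BD}, for $m\in\N$, consists of the pairs in $\clg_m(\clh)$ that also satisfy
\begin{equation}\label{F}
T_iK_{m-1}^{-1}(T,T^*)T_i^*\le K_{m-1}^{-1}(T,T^*)\qquad(i=1,2).
\end{equation}
The main theorem of \cite{BD} identifies these pairs with the compressions of $(M_\varphi\oplus W_1,M_\psi\oplus W_2)$ to jointly co-invariant subspaces of $A^2_m(\cle)\oplus\clr$, where $(\varphi,\psi)$ is a canonical pair and $W_1,W_2$ are commuting unitaries. For pure $T$, Barik, Bhattacharjee and Das \cite{BBD} later showed that \eqref{F} is exactly the condition for $T_i$ to lift to a Schur multiplier. To go beyond $\clf_m(\clh)$ one therefore has to leave the Schur class, and we shall see that unbounded functions are needed in general.

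Let $\Phi:\D\to\clb(\cle)$ be analytic, with $\Phi\eta\in A^2_m(\cle)$ for all $\eta\in\cle$. Multiplication by $\Phi$ is defined on the polynomials in $A^2_m(\cle)$, and $M_\Phi^*$ denotes its adjoint. Thus
\[
M_\Phi^*f=g\iff\langle f,\Phi p\rangle_m=\langle g,p\rangle_m\ \text{ for all $\cle$-valued polynomials }p .
\]
An invariant subspace of such an operator is always understood to lie in its domain. We write $\Phi\in\clm_n$ if $\Phi$ multiplies $H^2(\cle)$ boundedly into $A^2_n(\cle)$, and $\|\Phi\|_{\clm_n}$ for the norm of this multiplication. Then $\clm_1=H^\infty$, and applying the adjoint to kernel functions gives
\begin{equation}\label{pointwise}
\|\Phi(z)\|\le\|\Phi\|_{\clm_n}(1-|z|^2)^{-(n-1)/2}\qquad(z\in\D).
\end{equation}

Our characterization uses one fixed function. Let $\{e_k\}_{k\ge0}$ be the standard basis of $\ell^2$. Put $G_1(z)=I$ and, for $m>1$,
\begin{equation}\label{G}
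G_m(z)e_0=e_0,\qquad
G_m(z)e_k=e_k-\Big(\frac{w_{m-1,k}}{w_{m-1,\lfloor k/2\rfloor}}\Big)^{1/2}z^{\,k-\lfloor k/2\rfloor}\,e_{\lfloor k/2\rfloor}\quad(k\ge1).
\end{equation}
We show that $G_m$ is bounded, that its values are invertible, and that $G_m^{-1}\in\clm_m$. For a Hilbert space $\cld$, we let $G_m$ act on $\ell^2(\cld)=\ell^2\otimes\cld$, and we identify $\cld$ with $e_0\otimes\cld$.

\begin{Definition}
Let $U$ be a unitary and $P$ an orthogonal projection on $\ell^2(\cld)$. The \emph{twisted canonical pair} of the triple $(\cld,U,P)$ is
\[
\Phi(z)=G_m(z)^{-1}(P+zP^\perp)U^*G_m(z),\qquad
\Psi(z)=G_m(z)^{-1}U(P^\perp+zP)G_m(z).
\]
\end{Definition}

\begin{Theorem}\label{main1}
For $m\ge1$ and $T_1,T_2\in\clb(\clh)$, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $(T_1,T_2)\in\clg_m(\clh)$;
\item[\textup{(ii)}] there exist a triple $(\cld,U,P)$ with twisted canonical pair $(\Phi,\Psi)$, commuting unitaries $W_1,W_2$ on a Hilbert space $\clr$, and a closed subspace
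\[
\clq\subseteq A^2_m(\cld)\oplus\clr\subseteq A^2_m(\ell^2(\cld))\oplus\clr,
\]
invariant under $M_\Phi^*\oplus W_1^*$ and $M_\Psi^*\oplus W_2^*$, such that
\[
(T_1^*,T_2^*)\cong\big((M_\Phi^*\oplus W_1^*)|_\clq,\ (M_\Psi^*\oplus W_2^*)|_\clq\big).
\]
\end{enumerate}
In this case the same unitary equivalence carries $(T_1T_2)^*$ to $(M_z\oplus W_1W_2)^*|_\clq$. If $T_1T_2$ is pure, one can take $\clr=\{0\}$.
\end{Theorem}

The operators $U$ and $P$ are free parameters, and Proposition~\ref{maximal} gives a formula for the largest admissible subspace. If $U=I\otimes U_0$ and $P=I\otimes P_0$, the twist cancels and (ii) becomes the model of \cite{BD}. Our second theorem concerns all possible models on $A^2_m$, and any number of factors.

\begin{Definition}\label{model}
An \emph{analytic model} of $(T_1,\dots,T_d)\in\clg_m^d(\clh)$ consists of commuting unitaries $W_1,\dots,W_d$ on $\clr$ with product $W$, analytic functions $\Phi_i:\D\to\clb(\cle)$ with
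\[
\Phi_i\cle\subseteq A^2_m(\cle),\qquad\Phi_i\Phi_j=\Phi_j\Phi_i,\qquad\Phi_1\cdots\Phi_d=zI_\cle,
\]
and an isometry $\Pi:\clh\to A^2_m(\cle)\oplus\clr$ such that
\[
\Pi T^*=(M_z^*\oplus W^*)\Pi,\qquad \Pi T_i^*=(M_{\Phi_i}^*\oplus W_i^*)\Pi\quad(1\le i\le d).
\]
The model is \emph{bounded} if all the $\Phi_i$ are bounded.
\end{Definition}

\begin{Theorem}\label{main2}
Let $d\ge2$.
\begin{enumerate}
\item[\textup{(a)}] If $1\le m\le2$, every tuple in $\clg^d_m(\clh)$ has a bounded analytic model, with $\|\Phi_i\|_\infty\le4\sqrt{md}$.
\item[\textup{(b)}] If $m>2$, every tuple in $\clg^d_m(\clh)$ has an analytic model with $\|\Phi_i\|_{\clm_{m-1}}\le C_m\sqrt d$. In particular,
\[
\|\Phi_i(z)\|\le C_m\sqrt d\,(1-|z|^2)^{-(m-2)/2}.
\]
\item[\textup{(c)}] If $m>2$, there is a pair in $\clg_m(\ell^2)$ all of whose analytic models satisfy
\[
\max_{|z|=r}\|\Phi_i(z)\|\ge c_m(1-r)^{-(m-2)/2}\qquad(\tfrac12\le r<1,\ i=1,2).
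\]
\item[\textup{(d)}] Let $1<m\le2$. If $\gamma>\sqrt m$, every pair in $\clg_m(\clh)$ has a bounded analytic model with $\|\Phi_1\|_\infty\le\gamma$. This fails for $\gamma=\sqrt m$, already on $\clh=\C^2$.
\end{enumerate}
The constants $C_m,c_m>0$ depend only on $m$.
\end{Theorem}

One might try to keep the model operators contractive by changing the function space instead. Proposition~\ref{rigid} rules this out. For every $m>1$ there is a pair of $2\times2$ matrices in $\clg_m(\C^2)$ that is a direct summand of each of its co-extensions in the class $\clg_m$.

Two ingredients of the proofs are borrowed. The construction of $U$ and $P$ is that of \cite{DSS,BD}. The first row of $G_m^{-1}$ is the co-isometric multiplier that Ball and Bolotnikov \cite{BB} used to move interpolation problems to the Hardy space (see also \cite{DPST}). We complete this row to an invertible function of the same growth with bounded inverse, so that whole factorizations can be moved. The other new steps are a sharp substitute for \eqref{F} that holds for all contractive factors, and a simultaneous lifting lemma. For $m=1$, lifts of $d$ factors that need not commute were constructed by Ball and Sau \cite{BS}.

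The paper is organized as follows. Section~\ref{s2} sets up a scale of dilation maps for a single hypercontraction. Section~\ref{s3} contains the basic inequality for $\clg_m^d(\clh)$ and the properties of twisted canonical pairs. The dilations are constructed in Section~\ref{s4}, and the factorization theorems are deduced in Section~\ref{s5}. The examples in Section~\ref{s6} give the lower bounds.

\section{Dilation maps for hypercontractions}\label{s2}

The material in this section is essentially known; see \cite{JA,O,BD}. We include short proofs because we need the dilation maps of all orders $n\le m$ at once. For a real sequence $x=(x_k)_{k\ge0}$ tending to $0$ and for $s\ge0$, put
\[
(\nabla^sx)_k=\sum_{j\ge0}w_{-s,j}x_{k+j}.
\]
This sequence again tends to $0$, and $\nabla^s\nabla^t=\nabla^{s+t}$.

\begin{Lemma}\label{sequence}
If $x_k\to0$ and $\nabla^sx\ge0$, then $x_l=\sum_{k\ge0}w_{s,k}(\nabla^sx)_{l+k}$ for all $l\ge0$.
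\end{Lemma}

\begin{proof}
We may assume that $l=0$ and $s>0$. Suppose first that $s\le1$. Then $w_{-s,j}\le0$ for $j\ge1$, so for $r\ge1$
\[
(1-t)^s\sum_{k<r}w_{s,k}t^k=1-\sum_{j\ge r}p_{r,j}t^j\quad\text{with }p_{r,j}\ge0 .
\]
Setting $t=1$ gives $\sum_jp_{r,j}=1$. Hence
\[
\sum_{k<r}w_{s,k}(\nabla^sx)_k=x_0-\sum_{j\ge r}p_{r,j}x_j\longrightarrow x_0\qquad(r\to\infty).
\]
For $s>1$, induction on $\lceil s\rceil$ gives $x_j-x_{j+1}=\sum_kw_{s-1,k}(\nabla^sx)_{j+k}$. All terms are non-negative, so we may sum over $j$ and use $\sum_{j\le k}w_{s-1,j}=w_{s,k}$.
\end{proof}

Let $T$ be an $m$-hypercontraction on $\clh$, and let $Q\ge0$ be the square root of the strong limit of $T^kT^{*k}$. For $h\in\clh$ put
\begin{equation}\label{x}
x_k=\|T^{*k}h\|^2-\|Qh\|^2 .
\end{equation}
Then $(\nabla^sx)_k=\langle K_s^{-1}(T,T^*)T^{*k}h,T^{*k}h\rangle$ for $s>0$. Lemma~\ref{sequence}, applied to $\nabla^{m-n}x$ with $s=n$, gives
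\begin{equation}\label{norms}
\sum_{k\ge0}w_{n,k}\|D_{m,T}T^{*k}h\|^2=(\nabla^{m-n}x)_0\qquad(0\le n\le m).
\end{equation}
For $1\le n\le m$ we can therefore define a bounded map $\Pi_n:\clh\to A^2_n(\cld_{m,T})$ by
\[
(\Pi_nh)(z)=\sum_{k\ge0}w_{n,k}z^kD_{m,T}T^{*k}h,
\]
and we have
\begin{equation}\label{gram}
\Pi_m^*\Pi_m=I-Q^2,\qquad\Pi_n^*\Pi_n=K_{m-n}^{-1}(T,T^*)\quad(1\le n<m).
\end{equation}
Whenever $\cle\supseteq\cld_{m,T}$, we also regard $\Pi_n$ as a map into $A^2_n(\cle)$. The weights cancel in the inner product, so that
\begin{equation}\label{pairing}
\langle\Pi_nh,f\rangle_n=\sum_{k\ge0}\langle D_{m,T}T^{*k}h,\hat f(k)\rangle=\langle\Pi_mh,f\rangle_m\qquad(f\in A^2_n(\cle)).
\end{equation}
In particular $\Pi_nT^*=M_z^*\Pi_n$.

In the other direction, let $V=M_z\oplus W$ on $A^2_m(\cle)\oplus\clr$, with $W$ unitary. Then $V$ is a contraction, and testing on kernel functions shows that
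\begin{equation}\label{modeldefect}
K_m^{-1}(V,V^*)=P_\cle\oplus0,
\end{equation}
where $P_\cle$ is the projection onto the constants. Hence the compression of $V$ to any co-invariant subspace is an $m$-hypercontraction.

The next lemma allows us to build a model on $A^2_m$ while working on a smaller space.

\begin{Lemma}\label{reduction}
Let $(T_1,\dots,T_d)\in\clg_m^d(\clh)$. Then $\|QT_i^*h\|=\|Qh\|$ for all $h$ and $i$. Suppose further that $1\le n\le m$, that $\cle\supseteq\cld_{m,T}$, and that $\Phi_1,\dots,\Phi_d\in\clm_n$ are commuting $\clb(\cle)$-valued functions with product $zI$ such that
\[
M_{\Phi_i}^*\Pi_n=\Pi_nT_i^*\quad\text{in }A^2_n(\cle)\qquad(1\le i\le d).
\]
Then the $\Phi_i$ belong to an analytic model with $\Pi h=(\Pi_mh,Qh)$. If $T$ is pure, one can take $\clr=\{0\}$.
\end{Lemma}

\begin{proof}
Since $T^*$ is the product of $T_i^*$ and a contraction commuting with it,
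\begin{equation}\label{interlace}
\|T^{*(k+1)}h\|\le\|T^{*k}T_i^*h\|\le\|T^{*k}h\|\qquad(k\ge0).
\end{equation}
Letting $k\to\infty$ proves the first claim. Thus the maps $Qh\mapsto QT_i^*h$ define commuting isometries on $\overline{\ran}\,Q$. These extend to commuting unitaries $W_i^*$ on a space $\clr$ \cite[Section I.6]{NF}. If $T$ is pure, then $Q=0$ and we take $\clr=\{0\}$. The map $\Pi$ is an isometry by \eqref{gram}. Finally, for a polynomial $p$, \eqref{pairing} gives
\[
\langle\Pi_mh,\Phi_ip\rangle_m=\langle\Pi_nh,\Phi_ip\rangle_n=\langle\Pi_nT_i^*h,p\rangle_n=\langle\Pi_mT_i^*h,p\rangle_m .\qedhere
\]
\end{proof}

\section{The class $\clg_m(\clh)$}\label{s3}

For $m>1$, condition \eqref{F} says that $\|\Pi_1T_i^*h\|\le\|\Pi_1h\|$, by \eqref{gram}. We begin with the form of this inequality that holds for all contractive factors.

\begin{Lemma}\label{key}
Let $(T_1,\dots,T_d)\in\clg_m^d(\clh)$ and $n=\max\{1,m-1\}$. Then
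\[
\|\Pi_nT_i^*h\|^2\le\min\{m,2\}\,\|\Pi_nh\|^2\qquad(h\in\clh,\ 1\le i\le d).
\]
\end{Lemma}

\begin{proof}
Let $x$ and $y$ be the sequences \eqref{x} belonging to $h$ and $T_i^*h$. By Lemma~\ref{reduction} and \eqref{interlace}, $x_{k+1}\le y_k\le x_k$. For $m=1$ the assertion is $y_0\le x_0$.

If $m\ge2$, then $x_0-2x_1+x_2\ge0$ by \eqref{norms}. Hence
\[
\|\Pi_{m-1}T_i^*h\|^2=y_0-y_1\le x_0-x_2\le2(x_0-x_1)=2\|\Pi_{m-1}h\|^2 .
\]

If $1<m<2$, then $w_{1-m,k}\le0$ and $w_{m-1,k}\le m-1$ for $k\ge1$. Put $\delta_k=\|D_{m,T}T^{*k}h\|^2$. By \eqref{norms},
\begin{align*}
\|\Pi_1T_i^*h\|^2&=y_0+\sum_{k\ge1}w_{1-m,k}\,y_k\le x_0+\sum_{k\ge1}w_{1-m,k}\,x_{k+1}\\
&=(x_0-x_1)+\|\Pi_1T^*h\|^2=\delta_0+\sum_{k\ge1}(w_{m-1,k}+1)\delta_k\le m\|\Pi_1h\|^2 .\qedhere
\end{align*}
\end{proof}

We now construct elements of $\clg_m$. For the rest of this section, $\cle=\ell^2(\cld)$ and $J:\cle\to\cld$ is the orthogonal projection.

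\begin{Lemma}\label{gauge}
Let $m\ge1$.
\begin{enumerate}
\item[\textup{(i)}] $G_m$ is a bounded analytic $\clb(\cle)$-valued function with invertible values, and $G_m^{-1}(e_k\otimes\eta)$ is a polynomial for all $k\ge0$ and $\eta\in\cld$.
\item[\textup{(ii)}] $G_m^{-1}\in\clm_m$, with a bound depending only on $m$.
\item[\textup{(iii)}] The function $E_m=JG_m^{-1}$ satisfies $E_m(z)(e_k\otimes\eta)=w_{m-1,k}^{1/2}z^k\eta$, and $M_{E_m}:H^2(\cle)\to A^2_m(\cld)$ is a co-isometry.
\end{enumerate}
\end{Lemma}

\begin{proof}
The case $m=1$ is trivial, so let $m>1$. Write $v_k=w_{m-1,k}$ and $S=I-G_m$. The letter $C$ denotes constants depending only on $m$. For $r\ge1$ and $i\ge0$ let
\[
I_{r,i}=\{j\ge2^{r-1}:\lfloor j/2^r\rfloor=i\}.
\]
These sets are pairwise disjoint when $r$ is fixed, and also when $i$ is fixed. By \eqref{G}, $S(z)^re_j=0$ for $j<2^{r-1}$, and
\[
S(z)^re_j=(v_j/v_i)^{1/2}z^{j-i}e_i\qquad(j\in I_{r,i}).
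\]
The set $I_{r,i}$ has at most $2^r$ elements, and they satisfy
\begin{equation}\label{dyadic}
2^{r-2}(i+1)\le j-i<j+1\le2^r(i+1).
\end{equation}
Since $v_k\asymp(k+1)^{m-2}$, it follows that
\begin{equation}\label{blocks}
\sum_{j\in I_{r,i}}\frac{v_j}{v_i}\le C\,2^{r(m-1)} .
\end{equation}
The Cauchy--Schwarz inequality now gives $\|S(z)^r\|^2\le C\,2^{r(m-1)}|z|^{2^{r-1}}$. So $G_m$ is bounded and analytic, and $\sum_{r\ge0}S(z)^r$ converges locally uniformly to $G_m(z)^{-1}$. On $e_k\otimes\eta$ this sum is finite. This proves (i).

For (ii), let $f=(f_j)_{j\ge0}\in H^2(\cle)$ and put $I_i=\bigcup_{r\ge1}I_{r,i}$. The $i$-th coordinate of $G_m^{-1}f-f$ is
\[
g_i=\sum_{j\in I_i}(v_j/v_i)^{1/2}z^{j-i}f_j ,
\]
and therefore
\[
\|\hat g_i(k)\|^2\le\Big(\sum_{j\in I_i,\ j-i\le k}\frac{v_j}{v_i}\Big)\sum_{j\in I_i,\ j-i\le k}\|\hat f_j(k-j+i)\|^2 .
\]
By \eqref{dyadic}, only those $r$ with $2^r\le4k/(i+1)$ contribute to the first factor. By \eqref{blocks}, that factor is at most
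\[
C\big(k/(i+1)\big)^{m-1}\le C\,w_{m,k}\,(i+1)^{1-m}.
\]
Dividing by $w_{m,k}$ and summing over $k$, we obtain
\[
\|g_i\|_m^2\le C(i+1)^{1-m}\sum_{j\in I_i}\|f_j\|_1^2 .
\]
For fixed $j$, the indices $i$ with $j\in I_i$ have the form $\lfloor j/2^r\rfloor$. Each of the sets $\{0\}$ and $[2^l,2^{l+1})$, $l\ge0$, contains at most one of them. Hence $\sum_{i:\,j\in I_i}(i+1)^{1-m}\le C$, and so $\sum_i\|g_i\|_m^2\le C\|f\|_1^2$. This proves (ii).

The formula in (iii) holds because $I_0=\{j\ge1\}$ and $v_0=1$. It gives $E_m(z)E_m(w)^*=(1-z\bar w)^{1-m}I_\cld$. The adjoint of $M_{E_m}$ sends $K_m(\cdot,w)\eta$ to $K_1(\cdot,w)E_m(w)^*\eta$, and so it preserves inner products.
\end{proof}

We write
\[
\Gamma_m=M_{E_m}^*:A^2_m(\cld)\to H^2(\cle).
\]
This is an isometry, and $\Gamma_mM_z^*=M_z^*\Gamma_m$. Since $E_m$ has scalar entries, enlarging $\cld$ merely extends $\Gamma_m$.

\begin{Lemma}\label{transfer}
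Let $\theta$ be a bounded analytic $\clb(\cle)$-valued function, and let $\Theta=G_m^{-1}\theta G_m$. Then $\|\Theta\|_{\clm_m}\le C\|\theta\|_\infty$, where $C$ depends only on $m$. For $f,g\in A^2_m(\cld)$,
\[
M_\Theta^*f=g\ \text{ in }A^2_m(\cle)\iff M_\theta^*\Gamma_mf=\Gamma_mg\ \text{ in }H^2(\cle).
\]
\end{Lemma}

\begin{proof}
The estimate follows from Lemma~\ref{gauge}. We have $J\Theta=E_m\theta G_m$ and $J=E_mG_m$. As $f$ and $g$ take values in $\cld$, every $\cle$-valued polynomial $p$ satisfies
\begin{equation}\label{transferid}
\langle f,\Theta p\rangle_m=\langle M_\theta^*\Gamma_mf,G_mp\rangle_1,\qquad
\langle g,p\rangle_m=\langle\Gamma_mg,G_mp\rangle_1 .
\end{equation}
By Lemma~\ref{gauge}(i), the functions $G_mp$ include every $z^le_k\otimes\eta$. They are therefore dense in $H^2(\cle)$, and the equivalence follows.
\end{proof}

\begin{Proposition}\label{maximal}
Let $(\Phi,\Psi)$ be the twisted canonical pair of $(\cld,U,P)$, and put
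\[
\clq_{U,P}=\{f\in A^2_m(\cld):f\perp\Phi^a\Psi^b\xi\ \text{ for all }a,b\in\Z_+\text{ and }\xi\in\cle\ominus\cld\}.
\]
Then $\clq_{U,P}$ is the largest linear subspace of $A^2_m(\cld)$ that is invariant under $M_\Phi^*$ and $M_\Psi^*$. The restrictions of these operators to $\clq_{U,P}$ are commuting contractions with product $M_z^*|_{\clq_{U,P}}$.
\end{Proposition}

\begin{proof}
We first show that
\begin{equation}\label{kernel}
\ker M_{E_m}=\overline{\operatorname{span}}\{z^lG_m\xi:l\ge0,\ \xi\in\cle\ominus\cld\}.
\end{equation}
The inclusion $\supseteq$ holds because $E_mG_m=J$. For the converse, assign the degree $k+l$ to $z^le_k\otimes\eta$. The operator $M_{E_m}$ maps elements of degree $r$ into $z^r\cld$, so its kernel is the closed span of its homogeneous elements. If $u$ is such an element, then $p=G_m^{-1}u$ is a polynomial with $Jp=E_mu=0$. Hence $u=G_mp$ lies in the right side of \eqref{kernel}.

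Let $(\varphi,\psi)$ be the canonical pair \eqref{canonical}, so that $\Phi^a\Psi^b=G_m^{-1}\varphi^a\psi^bG_m$. Since $\varphi\psi=zI$, \eqref{transferid} shows that $f\in\clq_{U,P}$ if and only if every vector $M_\varphi^{*a}M_\psi^{*b}\Gamma_mf$ is orthogonal to the right side of \eqref{kernel}, that is, lies in $\ran\Gamma_m$. Thus $\Gamma_m\clq_{U,P}$ is the largest subspace of $\ran\Gamma_m$ invariant under $M_\varphi^*$ and $M_\psi^*$. These two operators are commuting contractions with product $M_z^*$. As $\Gamma_m$ is an isometry, all the assertions follow from Lemma~\ref{transfer}.
\end{proof}

\section{Dilation of factors}\label{s4}

We prove two lifting lemmas on the Hardy space and move each of them to $A^2_m$ by Lemma~\ref{transfer}. The first is the construction of \cite{DSS,BD}, arranged so that the coefficient space can be prescribed.

\begin{Lemma}[cf.\ \cite{DSS,BD}]\label{ando}
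Let $T_1,T_2\in\clb(\clh)$ commute, and put $T=T_1T_2$. Let $\Lambda:\clh\to H^2(\cle_0)$ be bounded, with $\Lambda T^*=M_z^*\Lambda$ and $\|\Lambda T_i^*h\|\le\|\Lambda h\|$ for $h\in\clh$ and $i=1,2$. Suppose that $\cle\supseteq\cle_0$ and $\dim(\cle\ominus\cle_0)\ge\max\{\aleph_0,\dim\clh\}$. Then there is a canonical pair $(\varphi,\psi)$ on $\cle$ such that
\[
M_\varphi^*\Lambda=\Lambda T_1^*,\qquad M_\psi^*\Lambda=\Lambda T_2^* .
\]
\end{Lemma}

\begin{proof}
Put $Bh=(\Lambda h)(0)$ and $D_i=(\Lambda^*\Lambda-T_i\Lambda^*\Lambda T_i^*)^{1/2}$. Then $\Lambda h=\sum_kz^kBT^{*k}h$, so $\|Bh\|^2=\|\Lambda h\|^2-\|\Lambda T^*h\|^2$. This gives
\[
\|Bh\|^2=\|D_1h\|^2+\|D_2T_1^*h\|^2=\|D_1T_2^*h\|^2+\|D_2h\|^2 .
\]
Let $\cll=\cle\ominus\overline{\ran}\,B$. By the dimension hypothesis, every closed subspace of $\clh\oplus\clh\oplus\cll$ containing $\cll$ has the same dimension as $\cll$. Hence there are unitaries $V_1,V_2:\cle\to\clh\oplus\clh\oplus\cll$ with
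\[
V_1Bh=(D_1h,D_2T_1^*h,0),\qquad V_2Bh=(D_1T_2^*h,D_2h,0).
\]
Let $P'$ be the projection onto the second summand, and put $P=V_1^*P'V_1$ and $U=V_2^*V_1$. Then
\begin{align*}
V_2(UPBh+UP^\perp BT^*h)&=(D_1T^*h,D_2T_1^*h,0)=V_2BT_1^*h,\\
V_1(P^\perp U^*Bh+PU^*BT^*h)&=(D_1T_2^*h,D_2T^*h,0)=V_1BT_2^*h .
\end{align*}
So the two required identities, applied to $h$, hold for the constant coefficients. Replacing $h$ by $T^{*k}h$ gives the other coefficients.
\end{proof}

\begin{Theorem}\label{twisted}
Every $(T_1,T_2)\in\clg_m(\clh)$ has an analytic model whose functions form the twisted canonical pair of a triple $(\cld,U,P)$, and for which $\ran\Pi\subseteq A^2_m(\cld)\oplus\clr$. If $T$ is pure, one can take $\clr=\{0\}$.
\end{Theorem}

\begin{proof}
Choose $\cld\supseteq\cld_{m,T}$ with $\dim(\cld\ominus\cld_{m,T})\ge\max\{\aleph_0,\dim\clh\}$. Put $\cle_0=\ell^2(\cld_{m,T})$, $\cle=\ell^2(\cld)$ and $\Lambda=\Gamma_m\Pi_m$. Then $\Lambda$ maps into $H^2(\cle_0)$ and $\Lambda T^*=M_z^*\Lambda$. By \eqref{gram} and Lemma~\ref{reduction},
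\[
\|\Lambda T_i^*h\|^2=\|T_i^*h\|^2-\|Qh\|^2\le\|\Lambda h\|^2 .
\]
Let $(\varphi,\psi)$ be the canonical pair given by Lemma~\ref{ando}. By Lemma~\ref{transfer}, the corresponding twisted pair satisfies $M_\Phi^*\Pi_m=\Pi_mT_1^*$ and $M_\Psi^*\Pi_m=\Pi_mT_2^*$. Now apply Lemma~\ref{reduction} with $n=m$.
\end{proof}

To obtain smaller multipliers we use $\Pi_n$ with $n$ as in Lemma~\ref{key}. The factors are then no longer contractive, so a different construction is required. It relies on the commutant lifting theorem \cite[Section II.2]{NF} in the following form. \emph{If $\cln\subseteq H^2(\cle_0)$ is a closed $M_z^*$-invariant subspace and $X\in\clb(\cln)$ commutes with $M_z^*|_\cln$, then $X=M_\theta^*|_\cln$ for an analytic $\clb(\cle_0)$-valued $\theta$ with $\|\theta\|_\infty=\|X\|$.} Lifts chosen one at a time need not commute. We correct this by lifting all monomials in the factors and collecting them with geometric weights, in the spirit of Rota's model \cite{R}.

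\begin{Lemma}\label{simultaneous}
Let $T_1,\dots,T_d\in\clb(\clh)$ commute, where $d\ge2$, and let $T$ be their product. Let $c\ge1$, and let $\Lambda:\clh\to H^2(\cle_0)$ be bounded, with $\Lambda T^*=M_z^*\Lambda$ and $\|\Lambda T_i^*h\|\le c\|\Lambda h\|$ for all $h$ and $i$. Put
\[
\Omega=\{\alpha\in\Z_+^d:\min_i\alpha_i=0\},\qquad\cle=\ell^2(\Omega)\otimes\cle_0,
\]
and identify $\cle_0$ with the coordinate $\alpha=0$. Then there are commuting analytic $\clb(\cle)$-valued functions $\varphi_1,\dots,\varphi_d$ with product $zI$ such that
\[
M_{\varphi_i}^*\Lambda=\Lambda T_i^*,\qquad\|\varphi_i\|_\infty\le4c\sqrt d,\qquad\|P_{\cle_0}\varphi_i|_{\cle_0}\|_\infty\le c .
\]
\end{Lemma}

\begin{proof}
Write $\mathbf T^\alpha=T_1^{\alpha_1}\cdots T_d^{\alpha_d}$. For $\alpha\in\Omega$, the map $\Lambda h\mapsto\Lambda(\mathbf T^{\alpha})^*h$ extends to an operator on $\overline{\ran}\,\Lambda$ of norm at most $c^{|\alpha|}$ that commutes with $M_z^*$. Commutant lifting gives $\clb(\cle_0)$-valued functions $\theta_\alpha$ with
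\[
\Lambda^*M_{\theta_\alpha}=\mathbf T^\alpha\Lambda^*,\qquad\|\theta_\alpha\|_\infty\le c^{|\alpha|}.
\]
We choose $\theta_0=I$. Let $\rho=(c\sqrt{2d})^{-1}$, and form the row
\[
\Theta=[\rho^{|\alpha|}\theta_\alpha]_{\alpha\in\Omega}=\begin{bmatrix}I&\Theta'\end{bmatrix}:\cle_0\oplus(\cle\ominus\cle_0)\to\cle_0 .
\]
We have
\[
\|\Theta'\|_\infty^2\le\sum_{\alpha\ne0}(2d)^{-|\alpha|}\le\Big(1-\frac1{2d}\Big)^{-d}-1\le1 .
\]
Consequently $Y=\left[\begin{smallmatrix}I&\Theta'\\0&I\end{smallmatrix}\right]$ and its inverse have norm at most $(1+\sqrt5)/2$.

Let $\{e_\alpha\}$ be the standard basis of $\ell^2(\Omega)$, let $\varepsilon_i$ be the $i$-th unit vector of $\Z^d$, and let $\mathbf 1=(1,\dots,1)$. Each $\beta\in\Z_+^d$ can be written uniquely as $\alpha+k\mathbf 1$ with $\alpha\in\Omega$ and $k\ge0$. We then put $u_\beta=\rho^{-|\alpha|}z^ke_\alpha$. Define
\[
\sigma_i(z)e_\alpha=\begin{cases}\rho^{-1}e_{\alpha+\varepsilon_i}&\text{if }\alpha+\varepsilon_i\in\Omega,\\ \rho^{\,d-1}z\,e_{\alpha+\varepsilon_i-\mathbf 1}&\text{otherwise,}\end{cases}
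\]
and let $\sigma_i(z)$ act on $\cle$ through the first tensor factor. Distinct basis vectors have orthogonal images, so $\|\sigma_i\|_\infty\le\rho^{-1}$. Moreover, $\sigma_iu_\beta=u_{\beta+\varepsilon_i}$ for all $\beta$. Hence the $\sigma_i$ commute, and their product is $zI$.

For $\eta\in\cle_0$ and $\beta=\alpha+k\mathbf 1$,
\[
\Lambda^*M_\Theta(u_\beta\otimes\eta)=\Lambda^*(z^k\theta_\alpha\eta)=\mathbf T^\beta\Lambda^*\eta .
\]
The vectors $u_\beta\otimes\eta$ span a dense subspace of $H^2(\cle)$, so $\Lambda^*M_\Theta M_{\sigma_i}=T_i\Lambda^*M_\Theta$.

Now put $\varphi_i=Y\sigma_iY^{-1}$. These functions commute and have product $zI$, and
\[
\|\varphi_i\|_\infty\le\tfrac{3+\sqrt5}{2}\,c\sqrt{2d}\le4c\sqrt d .
\]
Regard $\Lambda$ as a map into $H^2(\cle)$. As $\Theta$ is the first row of $Y$, the intertwining relation above reads $\Lambda^*M_YM_{\sigma_i}=T_i\Lambda^*M_Y$. Hence $\Lambda^*M_{\varphi_i}=T_i\Lambda^*$. Finally, $Y^{-1}$ fixes $\cle_0$ and $\varepsilon_i\in\Omega$, so $P_{\cle_0}\varphi_i|_{\cle_0}=\Theta\sigma_i|_{\cle_0}=\theta_{\varepsilon_i}$.
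\end{proof}

\begin{Theorem}\label{growth}
Let $n=\max\{1,m-1\}$. Every tuple in $\clg^d_m(\clh)$ has an analytic model with $\|\Phi_i\|_{\clm_n}\le C_m\sqrt d$. For $m\le2$ one can take $C_m=4\sqrt m$.
\end{Theorem}

\begin{proof}
Put $\cle_0=\ell^2(\cld_{m,T})$ and $\Lambda=\Gamma_n\Pi_n$. Since $\Gamma_n$ is an isometry, Lemma~\ref{key} shows that Lemma~\ref{simultaneous} applies with $c^2=\min\{m,2\}$. The resulting functions $\varphi_i$ act on
\[
\ell^2(\Omega)\otimes\cle_0=\ell^2(\cld),\qquad\text{where }\cld=\ell^2(\Omega)\otimes\cld_{m,T}\supseteq\cld_{m,T}.
\]
Put $\Phi_i=G_n^{-1}\varphi_iG_n$. These functions commute and have product $zI$. By Lemma~\ref{transfer}, with $n$ in place of $m$, they satisfy the required estimate and $M_{\Phi_i}^*\Pi_n=\Pi_nT_i^*$. Lemma~\ref{reduction} now produces the model. If $m\le2$, then $G_n=I$ and $\|\Phi_i\|_\infty\le4\sqrt{md}$.
\end{proof}

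\section{Factorization of hypercontractions}\label{s5}

The characterization of $\clg_m(\clh)$ and the upper bounds now follow from the dilation results.

\begin{proof}[Proof of Theorem~\ref{main1}]
The implication (i)$\Rightarrow$(ii), including the pure case, is Theorem~\ref{twisted} with $\clq=\ran\Pi$.

Assume (ii). The first components of the vectors in $\clq$ form a linear subspace of $A^2_m(\cld)$ that is invariant under $M_\Phi^*$ and $M_\Psi^*$. By Proposition~\ref{maximal}, $\clq\subseteq\clq_{U,P}\oplus\clr$, and the two restrictions in (ii) are commuting contractions with product $(M_z\oplus W_1W_2)^*|_\clq$. By \eqref{modeldefect}, $T_1T_2$ is an $m$-hypercontraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Parts (a) and (b) follow from Theorem~\ref{growth} and \eqref{pointwise}. Part (c) is proved in Example~\ref{ex1}, and the second assertion of (d) in Example~\ref{ex2}.

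For the first assertion of (d), apply Lemma~\ref{simultaneous} with $\Lambda=\Pi_1$, $\cle_0=\cld_{m,T}$ and $c=\sqrt m$, as Lemma~\ref{key} permits. For $0<t\le1$ let $R_t=I_{\cle_0}\oplus tI_{\cle\ominus\cle_0}$, and put
\[
\Phi_1=R_t\varphi_1R_t,\qquad\Phi_2=R_t^{-1}\varphi_2R_t^{-1}.
\]
Then $\Phi_1\Phi_2=\Phi_2\Phi_1=zI$. The operator $R_t$ is self-adjoint and fixes $\cle_0$, so we still have $M_{\Phi_i}^*\Pi_1=\Pi_1T_i^*$. Lemma~\ref{reduction} gives a bounded model, and
\[
\|\Phi_1\|_\infty\le\sqrt m+3t\|\varphi_1\|_\infty\le\gamma
\]
for small $t$.
\end{proof}

Lower bounds require information about an arbitrary model.

\begin{Lemma}\label{shape}
Given an analytic model, let $\Pi'$ be the first component of $\Pi$, and put $Bh=(\Pi'h)(0)$. Then $\|Bh\|=\|D_{m,T}h\|$ and
\begin{equation}\label{coeff}
\langle BT_i^*h,\eta\rangle=\sum_{k\ge0}\langle BT^{*k}h,\hat\Phi_i(k)\eta\rangle\qquad(h\in\clh,\ \eta\in\cle).
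\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{modeldefect}, $K_m^{-1}(T,T^*)=\Pi^*(P_\cle\oplus0)\Pi=B^*B$. The relation $\Pi'T^*=M_z^*\Pi'$ gives $\langle\Pi'h,z^k\eta\rangle_m=\langle BT^{*k}h,\eta\rangle$. Hence \eqref{coeff} is the identity $\langle\Pi'T_i^*h,\eta\rangle_m=\langle\Pi'h,\Phi_i\eta\rangle_m$.
\end{proof}

This also identifies the tuples that have bounded models when $m>2$.

\begin{Theorem}\label{criterion}
Let $m>1$. A tuple in $\clg^d_m(\clh)$ has a bounded analytic model if and only if, for some $c\ge1$,
\begin{equation}\label{Fc}
T_iK_{m-1}^{-1}(T,T^*)T_i^*\le c^2K_{m-1}^{-1}(T,T^*)\qquad(1\le i\le d).
\end{equation}
For $d=2$, it has an analytic model given by a canonical pair if and only if \eqref{Fc} holds with $c=1$.
\end{Theorem}

\begin{proof}
By \eqref{gram}, condition \eqref{Fc} means that $\|\Pi_1T_i^*h\|\le c\|\Pi_1h\|$. For sufficiency, apply Lemma~\ref{simultaneous} to $\Lambda=\Pi_1$, or Lemma~\ref{ando} in the case of the last assertion, and then use Lemma~\ref{reduction}.

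Conversely, take a bounded model and let $B$ be as in Lemma~\ref{shape}. The map $\Lambda h=\sum_kz^kBT^{*k}h$ satisfies $\|\Lambda h\|_1=\|\Pi_1h\|$. Applying \eqref{coeff} to the vectors $T^{*l}h$ gives $\Lambda T_i^*=M_{\Phi_i}^*\Lambda$ in $H^2(\cle)$. Thus $\|\Pi_1T_i^*h\|\le\|\Phi_i\|_\infty\|\Pi_1h\|$.
\end{proof}

For integer $m$, the last assertion of Theorem~\ref{criterion} is the characterization of $\clf_m(\clh)$ in \cite{BD}.

\section{Examples and concluding remarks}\label{s6}

The first example shows that the growth in Theorem~\ref{growth} is optimal, even for square roots of hypercontractions.

\begin{Example}\label{ex1}
Let $m>2$ and $N\ge1$. Let $\clh_N$ have an orthogonal basis $u_0,\dots,u_{2N}$ with $\|u_1\|^2=w_{m,N}$ and
\[
\|u_{2k}\|^2=w_{m,N-k}\quad(0\le k\le N),\qquad\|u_{2k+1}\|^2=w_{m,N-1-k}\quad(1\le k<N).
\]
Put $u_j=0$ for $j>2N$, and define $T_1=T_2$ by $T_1^*u_j=u_{j+1}$. The norms $\|u_j\|$ are non-increasing, so $T_1$ is a contraction. For $T=T_1^2$, the operator $K_m^{-1}(T,T^*)$ is diagonal, and
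\[
q_j:=\langle K_m^{-1}(T,T^*)u_j,u_j\rangle=\sum_{l\ge0}w_{-m,l}\|u_{j+2l}\|^2 .
\]
With $\delta$ the Kronecker symbol, we have $\sum_{l\le r}w_{-m,l}w_{m,r-l}=\delta_{r,0}$. Since also $w_{m,N}=w_{m,N-1}+w_{m-1,N}$, it follows that
\[
q_{2k}=\delta_{k,N},\qquad q_{2k+1}=\delta_{k,N-1}+\delta_{k,0}\,w_{m-1,N}.
\]
In particular $(T_1,T_2)\in\clg_m(\clh_N)$.

Take the direct sum of these pairs over all $N\ge1$, and consider any analytic model of it. Let $B$ be as in Lemma~\ref{shape}. On the $N$-th summand $\|Bu_j\|^2=q_j$, so \eqref{coeff} with $h=u_0$ reduces to $Bu_1=\hat\Phi_i(N)^*Bu_{2N}$. Therefore
\[
\|\hat\Phi_i(N)\|^2\ge w_{m-1,N}\asymp N^{m-2}\qquad(N\ge1,\ i=1,2).
\]
For $\frac12\le r<1$ choose $N=\lfloor(1-r)^{-1}\rfloor$, so that $r^N\ge\frac14$. Cauchy's estimate gives
\[
\max_{|z|=r}\|\Phi_i(z)\|\ge r^N\|\hat\Phi_i(N)\|\ge c_m(1-r)^{-(m-2)/2}.
\]
This proves Theorem~\ref{main2}(c). Adjoining the factors $T_3=\dots=T_d=I$ gives the same conclusion for every $d$.
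\end{Example}

The second example shows that the constant in Theorem~\ref{main2}(d) is optimal. For $m=2$ it is the pair used in \cite{BD} to show that \eqref{F} can fail.

\begin{Example}\label{ex2}
Let $m>1$, $a=m^{-1/2}$ and $b=1-a^2>0$. On $\C^2$, with standard basis $h_1,h_2$, put
\[
T_1=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad T_2=\begin{bmatrix}a&b\\0&a\end{bmatrix}.
\]
These matrices commute, and $T_2$ has singular values $1$ and $a^2$. Their product is $T=aT_1$, and $K_m^{-1}(T,T^*)=I-mTT^*$ is the projection onto $\C h_2$. Thus $(T_1,T_2)\in\clg_m(\C^2)$.

In any analytic model, $Bh_1=0$ and $\xi=Bh_2$ is a unit vector. Formula \eqref{coeff} with $h=h_1$ and $\eta=\xi$ gives
\[
\langle\hat\Phi_1(1)\xi,\xi\rangle=\sqrt m,\qquad\langle\hat\Phi_2(1)\xi,\xi\rangle=b\sqrt m .
\]
Suppose that $\|\Phi_1\|_\infty\le\sqrt m$. Then $\Phi_1\xi$ has norm at most $\sqrt m$ in $H^2(\cle)$, so the first identity forces $\Phi_1\xi=\sqrt m\,z\xi$. Since $\Phi_2\Phi_1=zI$, the function $\Phi_2\xi=a\xi$ is constant. This contradicts the second identity. Hence $\|\Phi_1\|_\infty>\sqrt m$ in every analytic model, which completes the proof of Theorem~\ref{main2}.
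\end{Example}

The same pair has no non-trivial co-extension within the class.

\begin{Proposition}\label{rigid}
Let $m>1$, and let $(T_1,T_2)$ be as in Example~\ref{ex2}. Suppose that $\clk\supseteq\C^2$, that $(X_1,X_2)\in\clg_m(\clk)$, and that $X_i^*|_{\C^2}=T_i^*$ for $i=1,2$. Then $\C^2$ reduces $X_1$ and $X_2$. In particular, $X_1X_2$ is not injective.
\end{Proposition}

\begin{proof}
If $A$ is a contraction and $\|A^*h\|=\|h\|$, then $AA^*h=h$. Since $X_1^*h_1=h_2$ and $X_2^*(h_1+ah_2)=ah_1+h_2$, we obtain
\[
X_1h_2=h_1,\qquad X_2(ah_1+h_2)=h_1+ah_2 .
\]
Put $X=X_1X_2$. The operator $K_m^{-1}(X,X^*)$ is positive, and its quadratic form vanishes at $h_1$. Hence
\[
0=K_m^{-1}(X,X^*)h_1=h_1-maXh_2,
\]
that is, $Xh_2=ah_1$. It follows that $X_2h_1=X_2X_1h_2=ah_1$, and then $X_2h_2=bh_1+ah_2$. Finally,
\[
ah_1=X_1X_2h_2=bX_1h_1+ah_1,
\]
so $X_1h_1=0$. Thus $\C^2$ is invariant under $X_1$ and $X_2$, and $Xh_1=0$.
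\end{proof}

Multiplication by $z$ is injective on every space of analytic functions on $\D$. So for $m>1$, the class $\clg_m$ cannot be modelled by pairs in $\clg_m$ whose product has the form $M_z\oplus W$, whichever function space is used.

We end with what is left open. Theorem~\ref{main1} concerns pairs; for $d\ge3$ we have obtained models of optimal growth, but no parametrization of the same kind. Also, Theorem~\ref{main2}(d) gives the best bound for one multiplier at a time. For $1<m\le2$, what is the infimum of the numbers $\gamma$ such that every pair in $\clg_m(\clh)$ has an analytic model with $\|\Phi_1\|_\infty\le\gamma$ and $\|\Phi_2\|_\infty\le\gamma$? Our results place it between $\sqrt m$ and $4\sqrt{2m}$.

\end{document}
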